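\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Structural completeness and the disjunction property do not characterize Medvedev's logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the intermediate logics that are structurally complete and have the disjunction property. Friedman conjectured in 1975 that there is exactly one such logic, and Prucnal proved that Medvedev's logic $\ML$ is one. We show that the uniqueness part of the conjecture is false. First we give a general sufficient condition for a logic to have both properties, in terms of models that can be recovered by substitutions. Then we construct a self-referential theorem of $\ML$, together with countermodels to it that satisfy this condition. As a consequence, we obtain a structurally complete logic with the disjunction property that is properly contained in $\ML$.
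\end{abstract}

\section{Introduction}

The subject of this paper is a maximality property of intermediate logics, that is, of the consistent extensions of intuitionistic propositional logic closed under modus ponens and substitution. Recall that a rule $\varphi/\psi$ is \emph{admissible} in $L$ if every substitution that turns $\varphi$ into a theorem of $L$ does the same to $\psi$. The logic $L$ is \emph{structurally complete} if $\varphi\to\psi\in L$ whenever $\varphi/\psi$ is admissible. Equivalently, no new rule can be added to $L$ without producing new theorems \cite{Mak}. Recall also that $L$ has the \emph{disjunction property} if $\varphi\lor\psi\in L$ implies $\varphi\in L$ or $\psi\in L$.

A logic with both properties explains each connective in terms of its own theorems. A conjunction is a theorem iff both conjuncts are, a disjunction iff some disjunct is, and an implication iff the corresponding rule is admissible. Problem 41 in Friedman's list \cite{Fri} conjectures that such a set of formulas exists and is unique. Prucnal \cite{Pru76,Pru79} settled existence, by showing that Medvedev's logic of finite problems $\ML$ \cite{Med} is structurally complete. As far as we know, uniqueness has remained open; see \cite{Woj} for the history of the problem. It follows from \cite{Pru79,Max} that every solution is contained in $\ML$. Much has been learnt about $\ML$ itself, which is neither finitely axiomatizable \cite{MSS} nor decidable \cite{AK}. However, Citkin \cite{Cit} recently recorded it as the only known solution. He also asked whether some structurally complete variety of Heyting algebras is neither primitive nor contained in the variety of $\ML$. We answer both questions by proving the following.

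\medskip
\noindent\textbf{Main Theorem.} \emph{There is a structurally complete intermediate logic that has the disjunction property and is properly contained in $\ML$.}
\medskip

Our argument has a parallel in the maximality criterion of Coniglio, Esteva, Gispert and Godo \cite[Theorem~1]{CEGG}. Its key hypothesis is that any truth-value outside a given subalgebra can be transformed into all the other values by fixed formulas. A substitution can then reproduce a given counterexample from whichever outside value is at hand. A similar pattern appears here for Kripke models, with the models of $\ML$ in the role of the subalgebra. We build countermodels to a certain theorem of $\ML$ in such a way that, up to any prescribed implication depth, each of them can be reproduced by fixed formulas from \emph{any} countermodel to that theorem, together with models of $\ML$.

Several ideas are borrowed from earlier work. The substitution that reproduces a model of $\ML$ is essentially Prucnal's. Bounded bisimulations and the action of substitutions on models are used as in \cite{Vis,Ghi}. Our theorem of $\ML$ is divided into a program and data describing that program, as in the proof of Kleene's recursion theorem and in self-simulating tilings \cite{DRS}.

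The exposition goes as follows. Section~\ref{general} contains the general sufficient condition. In Section~\ref{self} we define the self-referential formula and prove that it belongs to $\ML$. In Section~\ref{towers} we construct its countermodels and show how to recover them. The Main Theorem is derived in Section~\ref{main}, and Section~\ref{concl} lists some remaining questions. Only basic Kripke semantics \cite{CZ} is assumed.

\section{Structural completeness and recoverable models}\label{general}

\subsection{Preliminaries}

Our arguments keep track of where formulas fail, so we use a dual notation. \emph{Terms} are built from variables and the constants $0,1$ by means of $\land$, $\lor$ and $-$. The \emph{depth} of a term is the nesting depth of $-$ in it.

By a \emph{poset} we mean a finite poset with a greatest element, called its \emph{root}. A \emph{model} $M$ is a poset in which each variable denotes an upward closed set, all but finitely many of these sets being empty. The symbols $0,1,\land,\lor$ denote $\emptyset,M,\cap,\cup$, and
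$$z\in\alpha-\beta \quad\mbox{iff}\quad \mbox{there is $y\leq z$ with $y\in\alpha$ and $y\notin\beta$.}$$
Every term denotes an upward closed set. Whether $z\in\alpha$ depends only on the \emph{submodel} $\dn z=\{y : y\leq z\}$. We say that $\alpha$ \emph{occurs} in $M$ if it is non-empty or, equivalently, contains the root. The model \emph{satisfies} $\alpha\leq\beta$ if $\alpha-\beta$ does not occur in it.

Let $\alpha^\partial$ be the formula obtained from $\alpha$ by replacing $0$ with $\top$ and $1$ with $\bot$, exchanging $\land$ and $\lor$, and putting $(\alpha-\beta)^\partial=\beta^\partial\to\alpha^\partial$. Reversing the order and complementing the valuation turns $M$ into a Kripke model, in which $z$ forces $\alpha^\partial$ iff $z\notin\alpha$. Call $\alpha$ \emph{null} in a logic $L$ if $\alpha^\partial\in L$. The two properties under study then read as follows.
\begin{itemize}
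\item[(DP)] If $\alpha$ and $\beta$ are not null, then $\alpha\land\beta$ is not null.
\item[(SC)] If $\beta-\alpha$ is not null, then there is a substitution $\tau$ such that $\tau\alpha$ is null and $\tau\beta$ is not.
\end{itemize}
Without loss of generality, our substitutions send all but finitely many variables to $0$. The model $\tau M$ has the poset of $M$ and interprets $p$ as $M$ interprets $\tau p$. Thus $\alpha$ occurs in $\tau M$ iff $\tau\alpha$ occurs in $M$. A substitution is \emph{simple} if its values are variables or constants.

Let $A$ be a set of variables. For points $y,z$ of two models, put $y\equiv^A_0z$ if they belong to the same variables of $A$. Put $y\equiv^A_{d+1}z$ if $y\equiv^A_0z$, each $y'\leq y$ is $\equiv^A_d$-related to some $z'\leq z$, and conversely. Points related by $\equiv_d^A$ belong to the same terms over $A$ of depth at most $d$. If $A$ is finite, $\equiv^A_d$ has finitely many classes. We write $\equiv^A$ if $\equiv^A_d$ holds for all $d$, and omit $A$ when it consists of all the variables. Models are compared through their roots. A \emph{reduction} is a surjection $h$ between posets such that $h[\dn z]=\dn h(z)$ for all $z$. If a valuation is pulled back along $h$, then $z\equiv h(z)$.

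The \emph{join} $P*Q$ of two posets is $(P\cup\{\emptyset\})\times(Q\cup\{\emptyset\})$ without $(\emptyset,\emptyset)$, ordered componentwise, where $\emptyset$ is a new least element. We identify $y\in P$ with $(y,\emptyset)$, and similarly for $Q$. An empty factor in a join is ignored. In the join $M*N$ of two models, $(y,z)\in p$ iff $y\in p$ or $z\in p$. Here and below, $\emptyset$ belongs to no term. Arguing componentwise, one sees that joins preserve $\equiv_d$ and that two reductions induce a reduction between the joins.

The \emph{simplex} $\Delta(V)$ is the poset of non-empty subsets, or \emph{faces}, of a finite non-empty set $V$ of \emph{vertices}. It is a join of one-point posets. A term is null in $\ML$ iff it occurs in no model on a simplex \cite{Med,CZ}. The \emph{named simplex} $N_V$ is the model on $\Delta(V)$ with a variable $\ell_v=\{Z: v\in Z\}$ for each $v\in V$. Put $\ell_Z=\bigwedge_{v\in Z}\ell_v$. Every model on $\Delta(V)$ has the form $\rho N_V$: take $\rho p=\bigvee_{Z\in p}\ell_Z$.

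A poset is \emph{tame} if some simplex has a reduction onto it. A model $M$ is \emph{tame} if $M\equiv M'$ for some model $M'$ on a simplex. Thus every model on a tame poset is tame.

\begin{lemma}\label{tame}
Joins of tame posets are tame, and so are the posets $\dn z$ in a tame poset. Every poset with a least element is tame.
\end{lemma}
\begin{proof}
The first claim holds because simplices are closed under these operations. Let $P$ have a least element $b$, and let $V=P\cup\{\star\}$. If $V\setminus Z$ is a chain of $P$, let $h(Z)$ be its least element, or the root of $P$ if the chain is empty. Otherwise let $h(Z)=b$. This map is monotone and sends $V$ to the root. If $a<h(Z)$, then $\star\in Z$ and $h(Z\setminus\{a\})=a$. Hence $h$ is a reduction.
\end{proof}

\begin{definition}
Let $G$ be a tame poset or the empty set, and let $A$ be a finite set of variables. A \emph{scheme} $\Psi$ on $G$ over $A$ consists of a valuation on $G$ and of terms $p_\Gamma$ over $A$, for each variable $p$ and each $\Gamma\in G\cup\{\emptyset\}$. We require that, for every model $X$, we obtain a model $\Psi(X)$ on $X*G$ by keeping the valuation on $G$ and putting
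$$(S,\Gamma)\in p \quad\mbox{iff}\quad S\in p_\Gamma \qquad (S\in X).$$
\end{definition}

\begin{lemma}\label{scheme}
Let $\Psi$ be a scheme over $A$ whose terms have depth at most $k$.
\begin{enumerate}
\item If $X\equiv^A_{e+k}X'$, then $\Psi(X)\equiv_e\Psi(X')$.
\item If $X\equiv^AX'$ for a tame model $X'$, then $\Psi(X)$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $e$, the relation $S\equiv^A_{e+k}S'$ implies $(S,\Gamma)\equiv_e(S',\Gamma)$. In the induction step the second component is copied, and $\emptyset$ is matched with $\emptyset$. This proves (1). For (2), take $X'$ on a simplex and apply (1) and Lemma~\ref{tame}.
\end{proof}

A \emph{block model} is a model whose poset is a join $P_1*\cdots*P_r$ such that, for each $i$, all the minimal points of $P_i$ belong to the same variables. Nothing else is required of the valuation. Block models are closed under submodels, joins and substitutions.

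\begin{lemma}\label{split}
Let $\tau_1,\tau_2$ be substitutions and $\ell$ a variable. Define
$$\tau p=\big(\tau_1p-(1-\ell)\big)\lor\big(\tau_2p-(\ell-(1-\ell))\big).$$
Given a block model $K$, let $K_1$ be the submodel formed by the factors whose minimal points belong to $\ell$, and $K_2$ the one formed by the other factors. Then $\tau K=\tau_1K_1*\tau_2K_2$.
\end{lemma}
\begin{proof}
Write the points of $K$ as pairs $z=(z_1,z_2)$. Then $z\in1-\ell$ iff some minimal point below $z$ is outside $\ell$, that is, iff $z_2\neq\emptyset$. Hence $z\in\alpha-(1-\ell)$ iff $z_1\in\alpha$. Similarly, $z\in\ell-(1-\ell)$ iff $z_1\neq\emptyset$, and so $z\in\alpha-(\ell-(1-\ell))$ iff $z_2\in\alpha$.
\end{proof}

\subsection{A sufficient condition}

\begin{definition}
A \emph{basis} $\cB$ is a sequence $\cB_1\supseteq\cB_2\supseteq\cdots$ of non-empty classes of block models, each closed under submodels. Let $\cC_n$ consist of the joins $\sigma_1N_1*\cdots*\sigma_rN_r$, where $N_i\in\cB_n$ and each $\sigma_i$ is simple. We put $\alpha^\partial\in L(\cB)$ iff, for every substitution $\rho$, there is $n$ such that $\rho\alpha$ occurs in no member of $\cC_n$.
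\end{definition}

The classes $\cC_n$ decrease and consist of block models. They are closed under submodels and joins. They contain every one-point model, and hence every named simplex. A member of $\cC_n$ stays in $\cC_n$ if we reinterpret one variable as the whole model or as the empty set.

\begin{definition}
Fix a basis. A class $\cF$ of models is \emph{recoverable} if there is a substitution $\tau$ such that:
\begin{itemize}
\item[(i)] for every block model $K$, we have $\tau K\equiv M$ for some submodel $M$ of a member of $\cF$;
\item[(ii)] for every $n$, there are $K\in\cC_n$ and $M\in\cF$ with $\tau K\equiv M$.
\end{itemize}
\end{definition}

\begin{lemma}\label{closure}
If $M$ is tame, then $\{M\}$ is recoverable. If $\cF,\cF_1,\cF_2$ are recoverable, then so are the following classes, defined memberwise: $\rho\cF$ for a substitution $\rho$, $\cF_1*\cF_2$, and $\Psi(\cF)$ for a scheme $\Psi$.
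\end{lemma}
\begin{proof}
If $\tau$ works for $\cF$, then $p\mapsto\tau(\rho p)$ works for $\rho\cF$.

Let $\tau_i$ work for $\cF_i$. Choose $\ell$ not appearing in the values of $\tau_1,\tau_2$, and define $\tau$ as in Lemma~\ref{split}. That lemma gives (i) for $\cF_1*\cF_2$. For (ii), take witnesses $K_1,K_2\in\cC_n$, make $\ell$ hold everywhere in $K_1$ and nowhere in $K_2$, and use $K_1*K_2$.

A one-point model is recovered by a substitution whose values are constants. By the two previous paragraphs, each $\{\rho N_V\}$ is recoverable. This covers all tame models.

Finally, let $\Psi$ be a scheme on $G$ over $A$. If $G$ is empty, then $\Psi$ is a substitution. Otherwise take a reduction $h:\Delta(V)\to G$ and put $h(\emptyset)=\emptyset$. After applying a substitution, we may assume that the members of $\cF$ interpret only variables in $A$. Choose the variables $\ell_v$ outside $A$, and put $\ell_*=\bigvee_v\ell_v$ and
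$$\rho p=\bigvee_{Z\subseteq V}\big(\ell_Z\land(p_{h(Z)}-\ell_*)\big)\ \lor\bigvee_{Z\neq\emptyset,\ h(Z)\in p}\ell_Z .$$
In $X*N_V$ we have $(S,Z)\in\alpha-\ell_*$ iff $S\in\alpha$. By monotonicity, $(S,Z)\in\rho p$ iff $(S,h(Z))\in p$ in $\Psi(X)$. Thus $\rho(X*N_V)\equiv\Psi(X)$, and the previous cases apply.
\end{proof}

We are now ready for the general criterion.

\begin{theorem}\label{criterion}
For every basis $\cB$, the set $L(\cB)$ is an intermediate logic that is contained in $\ML$ and has the disjunction property. Suppose moreover that for every $d$ there is $n$ with the following property: for each $N\in\cB_n$ there is a recoverable class $\cF$ such that $N\equiv_dM$ for all $M\in\cF$. Then $L(\cB)$ is structurally complete.
\end{theorem}
\begin{proof}
Clearly $L(\cB)$ contains intuitionistic logic and is closed under substitution. It is closed under modus ponens because the classes $\cC_n$ decrease. It is contained in $\ML$ because every model on a simplex has the form $\rho N_V$, and $N_V\in\cC_n$ for all $n$.

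To prove (DP), let $\tau_1$ and $\tau_2$ witness that $\alpha$ and $\beta$ are not null. Choose $\ell$ not appearing in their values, and define $\tau$ as in Lemma~\ref{split}. Given $n$, take $K_1,K_2\in\cC_n$ in which $\tau_1\alpha$ and $\tau_2\beta$ occur, respectively. We may assume that $\ell$ holds everywhere in $K_1$ and nowhere in $K_2$. Then $\alpha\land\beta$ occurs in $\tau(K_1*K_2)=\tau_1K_1*\tau_2K_2$. Hence $\alpha\land\beta$ is not null.

To prove (SC), let $\rho$ witness that $\beta-\alpha$ is not null. Let $d$ bound the depths of $\rho\alpha$ and $\rho\beta$, and take $n$ as in the hypothesis. Passing to a submodel, we find $M=\sigma_1N_1*\cdots*\sigma_rN_r\in\cC_n$ in which $\rho\beta$ occurs and $\rho\alpha$ does not. Choose $\cF_i$ for $N_i$ as in the hypothesis. By Lemma~\ref{closure}, the class $\cF=\sigma_1\cF_1*\cdots*\sigma_r\cF_r$ is recoverable, say by $\tau$. Simple substitutions and joins preserve $\equiv_d$, so $\rho\beta$ occurs in all the members of $\cF$, and $\rho\alpha$ in none.

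By (i), $\tau\rho\alpha$ occurs in no block model. As block models are closed under substitutions, $\tau\rho\alpha$ is null. By (ii), $\tau\rho\beta$ is not null.
\end{proof}

\begin{example}
Let every $\cB_n$ be the class of one-point models. Then $L(\cB)=\ML$, and Theorem~\ref{criterion} reduces to Prucnal's theorem. \hfill$\blacksquare$
\end{example}

\section{A self-referential theorem of Medvedev's logic}\label{self}

In this section we define a finite set of inequalities $\theta=\theta_0\cup\theta_1\cup\theta_2$ with a distinguished variable $g$. It is designed so that any model of $\theta$ on a simplex in which $g$ occurs contains the description of another such model, on a proper face $W$. The value of a term at a face $S\subseteq W$ will be displayed at $S\cup Y$, for a suitable set $Y$ of auxiliary vertices. We define $\theta_1$, then $\theta_2$, then $\theta_0$, so that no circularity arises.

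\subsection{The system $\theta$}

We begin with the following sets of variables:
\begin{align*}
T&=\{s_0,\dots,s_6,\ m,\ j,\ w,\ f_1,\dots,f_8\}, & B&=\{\bar a : a\in T\},\\
E&=T\cup B\cup\{g\}, & D&=\{p_1,p_2,p_3,q_1,q_2,q_3\}\cup\{\hat a : a\in E\}.
\end{align*}
Informally, the $s_i$ are sorts of vertices, the $f_\lambda$ carry labels, and $j$ marks faces exempt from checking. The variable $w$ marks the face $W$. The variables of $B$ are copies of those of $T$, and the variables of $D$ display the model on $W$. For $I\subseteq\{0,\dots,6\}$ put $o_I=\bigvee_{i\notin I}s_i$ and $\bar o_I=\bigvee_{i\notin I}\bar s_i$. We write $o_i$ for $o_{\{i\}}$.

\begin{definition}
The system $\theta_1$, in the variables $E$, consists of:
\begin{gather}
1\leq s_0\lor\dots\lor s_6,\qquad s_i\leq s_i-o_i\quad(0\leq i\leq6),\label{e1}\\
m\leq m-o_5,\qquad j\leq\bigvee_{i=0}^{3}(j-o_i),\qquad s_i\leq s_i-j\quad(i=1,2,3),\label{e2}\\
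g\leq s_4\land s_6\land m\land\big(w-(j\lor o_0)\big),\label{e3}\\
s_0\land s_6\land a\ \leq\ \bar a\ \leq\ (s_0\land s_6\land a)\lor(s_4\land s_5)\quad(a\in T).\label{e4}
\end{gather}
\end{definition}

Next, let $\kappa=\bar s_1\land\bar s_2\land\bar s_3\land(\bar s_4\lor\bar m)$. For a term $\alpha$ over $D$, define its relativization $[\alpha]$ by
$$[u]=u\quad(u\in D),\qquad[1]=\kappa,\qquad[0]=\kappa-\kappa,\qquad[\alpha-\beta]=(\kappa\land[\alpha])-[\beta],$$
letting $[\cdot]$ commute with $\land$ and $\lor$. For a point $z\in\kappa$ of a model $M$, let $M_z$ be the set $\kappa\cap\dn z$ with the induced order and the induced valuation of $D$. A direct induction shows that
\begin{equation}\label{rel}
\mbox{for $y\in M_z$,}\qquad y\in[\alpha]\mbox{ in }M\quad\mbox{iff}\quad y\in\alpha\mbox{ in }M_z.
\end{equation}
By the \emph{rule} $\alpha\leq\beta$ with \emph{guard} $\gamma$ we mean the inequality
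$$\kappa\land\gamma\land[\alpha]\ \leq\ [\beta]\lor\bar j.$$
An equation stands for two such rules.

A \emph{label} is one of the following conditions:
\begin{gather*}
p_1=p_2=p_3,\qquad p_1=p_2\land p_3,\qquad p_1=p_2\lor p_3,\qquad p_1=p_2-p_3,\\
p_1=0,\qquad p_1=\hat b\quad(b\in B).
\end{gather*}
There are $5+18=23$ labels. Since $23\leq\binom82$, we can assign to them distinct two-element subsets of $\{1,\dots,8\}$, called their \emph{codes}. Finally, put
$$I(p_i)=\{0,i,5,6\},\qquad I(q_i)=\{0,i,4,6\},$$
and let $I(\hat a)$ be $\{0,6\}$ if $a\in B$, and $\{0,4,6\}$ otherwise.

\begin{definition}
The system $\theta_2$, in the variables $B\cup D$, consists of the inequalities
\begin{equation}\label{loc}
u\leq\big((u\land\bar s_0)-\bar o_{I(u)}\big)\lor\bar j\qquad(u\in D)
\end{equation}
and of the following rules:
\begin{itemize}
\item[(R1)] with guard $\bar s_4$, each inequality of $\theta_1$ with every variable $a$ replaced by $\hat a$;
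\item[(R2)] with guard $\bar s_4$, \ $\hat g\leq q_i-(1-q_i)$ and $q_i\leq\hat s_i$, for $i=1,2,3$;
\item[(R3)] with guard $\bar s_4\land\bar f_\lambda$, \ $q_1\land q_2\land q_3\leq\hat f_\lambda$, for $1\leq\lambda\leq8$;
\item[(R4)] with guard $\bar s_4\land\bar w$, \ $1\leq\hat g$;
\item[(R5)] with guard $\bar m\land\bar f_\lambda\land\bar f_\mu$, the label with code $\{\lambda,\mu\}$, if there is one.
\end{itemize}
\end{definition}

Observe that $\theta_2$ contains no constants, and that each of its inequalities holds at every point of $\bar j$. Let $\Theta_2$ be the disjunction of the terms $\alpha-\beta$, for $\alpha\leq\beta$ in $\theta_2$. Let $U$ consist of the subterms of $\Theta_2$ and the variables in $B\cup D$. We label some triples of elements of $U$:
\begin{center}
\begin{tabular}{|l|l|}\hline
triple & label\\ \hline\hline
$(\alpha,\alpha,\alpha)$, for $\alpha\in U$ & $p_1=p_2=p_3$\\ \hline
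$(\alpha\circ\beta,\alpha,\beta)$, for $\alpha\circ\beta\in U$ and ${\circ}\in\{\land,\lor,-\}$ & $p_1=p_2\circ p_3$\\ \hline
$(\Theta_2,\Theta_2,\bar s_0)$ & $p_1=0$\\ \hline
$(b,\Theta_2,\Theta_2)$, for $b\in B$ & $p_1=\hat b$\\ \hline
\end{tabular}
\end{center}
No triple receives two labels. Put $V_0=U\times\{1,2,3\}$, and take a new variable $\nu_v$ for each $v\in V_0$.

\begin{definition}
The system $\theta_0$ consists of
\begin{equation}\label{names}
g\leq\nu_v-(1-\nu_v),\qquad\nu_v\leq s_i\qquad(v=(\alpha,i)\in V_0),
\end{equation}
and, for each triple $(\alpha_1,\alpha_2,\alpha_3)$ whose label has code $\{\lambda,\mu\}$, of
\begin{equation}\label{data}
\nu_{(\alpha_1,1)}\land\nu_{(\alpha_2,2)}\land\nu_{(\alpha_3,3)}\leq f_\lambda\land f_\mu.
\end{equation}
\end{definition}

A model is \emph{correct} if it satisfies $\theta=\theta_0\cup\theta_1\cup\theta_2$. Let $\Theta$ be the disjunction of the terms $\alpha-\beta$, for $\alpha\leq\beta$ in $\theta$, and put
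$$\omega=g-\Theta.$$
Thus $z\notin\Theta$ iff $\dn z$ is correct, and $\omega$ occurs in $M$ iff $g$ occurs in some correct submodel of $M$.

\subsection{The descent}

\begin{theorem}\label{descent}
The term $\omega$ occurs in no model on a simplex. That is, $\omega^\partial\in\ML$.
\end{theorem}
\begin{proof}
Otherwise there is a correct model $M$ on some $\Delta(V)$ in which $g$ occurs. Choose it with $|V|$ least. We identify a vertex with its singleton.

By \eqref{e1}, every vertex belongs to exactly one $s_i$, which we call its sort. Moreover, a face belongs to $s_i$ iff it has a vertex of sort $i$: it then has a subface outside $o_i$, whose vertices must all have sort $i$. Since $V\in g$, conditions \eqref{e2}, \eqref{e3} and \eqref{names} provide:
\begin{itemize}
\item for each $v=(\alpha,i)\in V_0$, a vertex $y_v\in\nu_v$, which has sort $i$;
\item a vertex $\vt$ of sort $4$ and a vertex $\vc$ of sort $6$;
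\item a minimal face $C\in m$, all of whose vertices have sort $5$;
\item a face $W\in w$ outside $j$, all of whose vertices have sort $0$.
\end{itemize}
In particular $W\neq V$. For each triple $(\alpha_1,\alpha_2,\alpha_3)\in U^3$, let
$$Y_0=\{\vc,y_{(\alpha_1,1)},y_{(\alpha_2,2)},y_{(\alpha_3,3)}\}.$$
We call $Y_0\cup\{\vt\}$ the \emph{first context} of the triple, and $Y_0\cup C$ its \emph{second context}. Let $Y$ be a context and $Z\subseteq W\cup Y$ a face.

\medskip\noindent\textbf{Fact 1:} $Z\in\bar a$ iff $Z\in s_0\land s_6\land a$, for all $a\in T$. Moreover, $Z\notin\bar j$.

The first claim follows from \eqref{e4}, since $Y$ does not have vertices of both sorts $4$ and $5$. If $Z\in j$, then by \eqref{e2} some subface of $Z$, all of whose vertices have one sort $i\leq3$, belongs to $j$. The case $i=0$ is excluded by $W\notin j$. If $i>0$, this subface is a single vertex, which is excluded by $s_i\leq s_i-j$.

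\medskip\noindent\textbf{Fact 2:} $Z\in\kappa$ iff $Z=S\cup Y$ for some face $S\subseteq W$.

By \eqref{e2} and the minimality of $C$, we have $Z\in m$ iff $C\subseteq Z$. Now apply Fact~1.

\medskip\noindent\textbf{Fact 3:} Let $u\in D$ and let $S\subseteq W$ be a face. Then $S\cup Y\in u$ iff $S\cup Y'\in u$, where $Y'$ is the set of vertices of $Y$ with sort in $I(u)$.

If $S\cup Y\in u$, then \eqref{loc} and Fact~1 give a subface in $u\land\bar s_0$ and outside $\bar o_{I(u)}$. By Fact~1 again, this subface has no vertex with sort outside $I(u)$. The converse is monotonicity.

\medskip
Let $M^Y$ be the model on $\Delta(W)$ in which $S\in u$ iff $S\cup Y\in u$ in $M$, for $u\in D$. By Fact~2 it is isomorphic to $M_{W\cup Y}$. By Fact~1 and \eqref{rel}, whenever the guard of a rule $\alpha\leq\beta$ contains $S\cup Y$, the implication ``if $S\in\alpha$ then $S\in\beta$'' holds in $M^Y$. If $Y$ is a context of a triple whose label has code $\{\lambda,\mu\}$, then every $S\cup Y$ belongs to $\bar f_\lambda\land\bar f_\mu$, by \eqref{data} and Fact~1.

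We now define a model $M'$ on $\Delta(W)$. Fact~3 shows that none of the following depends on the context chosen.
\begin{itemize}
\item For $a\in E$, interpret $a$ as $\hat a$ is interpreted in $M^Y$, where $Y$ is a first context. If $a\in B$, a second context gives the same set.
\item For $v=(\alpha,i)$, interpret $\nu_v$ as $q_i$ is interpreted in $M^Y$, where $Y$ is a first context containing $y_v$.
\item For $(\alpha,i)\in V_0$, let $H_{\alpha,i}$ be the value of $p_i$ in $M^Y$, where $Y$ is a second context containing $y_{(\alpha,i)}$. Interpret each $u\in D$ as $H_{u,1}$.
\end{itemize}
By (R1), $M'$ satisfies $\theta_1$. By (R2) and (R3), it satisfies $\theta_0$. By (R4), applied at $W\cup Y$ for a first context $Y$, we have $W\in g$ in $M'$.

It remains to apply (R5) to the second contexts of the labelled triples. The triples $(\alpha,\alpha,\alpha)$ show that $H_{\alpha,i}$ does not depend on $i$; call it $H_\alpha$. The triples $(b,\Theta_2,\Theta_2)$ show that $H_b$ is the value of $b$ in $M'$, for $b\in B$. The same holds for the variables of $D$ by definition. By induction, using the triples $(\alpha\circ\beta,\alpha,\beta)$, the set $H_\alpha$ is the value of $\alpha$ in $M'$ for all $\alpha\in U$. Lastly, the triple $(\Theta_2,\Theta_2,\bar s_0)$ gives $H_{\Theta_2}=\emptyset$. So $M'$ satisfies $\theta_2$.

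Thus $M'$ is a correct model in which $g$ occurs, contradicting the choice of $V$.
\end{proof}

\section{Towers of countermodels and their recovery}\label{towers}

We now run the descent backwards: from a model $X$ we build a correct model that displays $X$. An additional factor, the filler, will ensure that iterating this construction gradually hides $X$ from terms of bounded depth.

\subsection{The construction}

Call a model \emph{grounded} if its minimal points belong to no variable of $B\cup D$.

\begin{definition}
A \emph{filler} is a grounded model $F$ of $\theta_2$ that has a least element. It is \emph{$e$-generic} if the root of every grounded model of $\theta_2$ is $\equiv_e^{B\cup D}$-related to some point of $F$.
\end{definition}

\begin{lemma}\label{filler}
For every $e$ there is an $e$-generic filler.
\end{lemma}
\begin{proof}
The grounded models of $\theta_2$ fall into finitely many $\equiv_e^{B\cup D}$-classes. Take the disjoint union of representatives, restricted to $B\cup D$. Add a least point belonging to no variable, and a root belonging to all the variables of $B\cup D$. Each old point already had below it a minimal point in no variable, so its $\equiv$-class does not change. Hence $\theta_2$ holds below the root. It holds at the root because the root is in $\bar j$.
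\end{proof}

For a filler $F$, let $G_F=\Delta(V_0\cup\{\vt,\vc\})*F$, where $\vt,\vc$ are two new vertices. This poset is tame by Lemma~\ref{tame}. We write the elements of $G_F\cup\{\emptyset\}$ as pairs $\Gamma=(Y,x)$. Such a pair is \emph{mixed} if $\vt\in Y$ and $x\neq\emptyset$. It is \emph{full} if $\vt\in Y$ and $x$ is the root of $F$.

\begin{definition}\label{Phi}
For any model $X$, the model $\Phi_F(X)$ has the poset $X*G_F$ and interprets only the variables of $\theta$. A point $(S,Y,x)$ belongs to the variables outside $B\cup D$ under the following conditions.
\begin{center}
\begin{tabular}{|l|l|}\hline
$s_0$ & $S\neq\emptyset$\\
$s_i$ $(i=1,2,3)$ & $Y$ contains some $(\alpha,i)$\\
$s_4$; $s_5$; $s_6$ & $\vt\in Y$; \ $x\neq\emptyset$; \ $\vc\in Y$, respectively\\
$m$ & $x$ is the root of $F$\\
$\nu_v$ & $v\in Y$\\
$f_\lambda$ & $Y$ contains $(\alpha_1,1),(\alpha_2,2),(\alpha_3,3)$ for some labelled\\
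 & triple $(\alpha_1,\alpha_2,\alpha_3)$ with $\lambda$ in the code of its label\\
$j$ & $S\in\Theta$, or $Y$ contains two distinct vertices $(\alpha,i),(\beta,i)$\\
$w$ & $S\in\omega$\\
$g$ & $S\in\omega$ and $(Y,x)$ is the root of $G_F$\\ \hline
\end{tabular}
\end{center}
For the variables of $B\cup D$ there are three cases.
\begin{enumerate}
\item Suppose that $(Y,x)$ is mixed. The point belongs to all of them if $S\neq\emptyset$, and to the same ones as $x$ if $S=\emptyset$.
\item Suppose that $(Y,x)$ is not mixed, and that $S=\emptyset$ or $\vc\notin Y$. The point belongs to none of them.
\item In the remaining case, the point belongs
\begin{itemize}
\item to $\bar a$ iff it belongs to $a$;
\item to $p_i$ iff $x$ is the root of $F$ and $S\in\alpha$ for some $(\alpha,i)\in Y$;
\item to $q_i$ iff $\vt\in Y$ and $S\in\nu_v$ for some $v=(\alpha,i)\in Y$;
\item to $\hat a$ iff $S\in a$ and, in addition, $\vt\in Y$ or $a\in B$.
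\end{itemize}
\end{enumerate}
\end{definition}

All these sets are upward closed, and the conditions on $S$ are expressed by terms independent of $X$. So $\Phi_F$ is a scheme. For $\Gamma\in G_F\cup\{\emptyset\}$, its restriction to $\dn\Gamma$ is a scheme $\Phi_\Gamma$, where $\dn\emptyset$ is empty and $F$ is understood from $\Gamma$. The submodels of $\Phi_F(X)$ are the models $\Phi_\Gamma(\dn S)$ and the submodels of $G_F$.

Notice that $\Phi_F(X)$ is grounded. Consider also the map $G_F\to F$ that sends each mixed pair $(Y,x)$ to $x$, and every other pair to the least element. It is a reduction that preserves the variables of $B\cup D$. Hence
\begin{equation}\label{copy}
(\emptyset,\{\vt\},x)\equiv^{B\cup D}x\qquad(x\in F).
\end{equation}

\begin{proposition}\label{correct}
For every $X$, the model $\Phi_F(X)$ is correct. Moreover, $g$ occurs in it iff $\omega$ occurs in $X$.
\end{proposition}
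\begin{proof}
The last claim and $\theta_0$ are immediate, and so are \eqref{e1}, \eqref{e2} and \eqref{e4}. For \eqref{e3}, let $S\in\omega$, and take $S'\leq S$ in $g$ and outside $\Theta$. Then $(S',\emptyset,\emptyset)$ belongs to $w$ and not to $j\lor o_0$.

We check $\theta_2$ at a point $z=(S,Y,x)$. If $S=\emptyset$, it holds because of the reduction $G_F\to F$ just described. Let $S\neq\emptyset$. In case (1) of Definition~\ref{Phi} we have $z\in\bar j$. In case (2), $z$ belongs to no left-hand side of $\theta_2$. So assume that case (3) applies and that $z\notin\bar j$. Then $\dn S$ is correct, and $Y$ contains at most one vertex $(\alpha,i)$ for each $i$.

If $z\in u$ with $u\in D$, delete from $z$ the components whose sort is not in $I(u)$. The resulting point is in $u\land\bar s_0$ and outside $\bar o_{I(u)}$. This proves \eqref{loc}.

For the rules we may assume $z\in\kappa$. Then $Y$ contains exactly one vertex $v_i=(\alpha_i,i)$ for each $i=1,2,3$. The points of $\kappa$ below $z$ are the $(S',Y,x)$ with $S'\in\dn S$, so we identify them with the points of $\dn S$ and use \eqref{rel}. Also, $z\in\bar f_\lambda$ iff $(\alpha_1,\alpha_2,\alpha_3)$ has a label with $\lambda$ in its code. There are two possibilities.

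If $\vt\in Y$ and $x=\emptyset$, the guards of (R5) fail. Here $\hat a$ has the value of $a$ in $\dn S$, and $q_i$ has that of $\nu_{v_i}$. Thus (R1)--(R3) hold because $\dn S$ satisfies $\theta_1$ and $\theta_0$. Rule (R4) holds because $S\in\omega$ implies $S\in g$.

If $\vt\notin Y$ and $x$ is the root of $F$, the guards of (R1)--(R4) fail. Here $p_i$ has the value of $\alpha_i$ in $\dn S$, and $\hat b$ has that of $b$ for $b\in B$. Since codes are distinct two-element sets, the only label whose guard can hold is that of $(\alpha_1,\alpha_2,\alpha_3)$. This label is true by inspection of the table of triples, as $\Theta_2$ does not occur in $\dn S$.
\end{proof}

Let $X_1$ be the one-point model whose point belongs only to $s_0$. It is correct, and $g$ does not occur in it.

\begin{lemma}\label{base}
There is a correct model $X_0$ in which $g$ occurs.
\end{lemma}
\begin{proof}
Take the disjoint union of some $\Phi_F(X_1)$ and of a single point $y$ that belongs only to $s_0$ and $w$. Both parts are correct. Add a root that belongs to all the variables of $\theta$. The root satisfies $\theta_2$ because it is in $\bar j$. It also belongs to every right-hand side of $\theta_0\cup\theta_1$. Indeed, $w-(j\lor o_0)$ is witnessed by $y$, and the terms $s_i-o_i$, $m-o_5$, $j-o_1$, $s_i-j$ and $\nu_v-(1-\nu_v)$ are witnessed in $\Phi_F(X_1)$.
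\end{proof}

\subsection{Recovery}

We consider two overlapping sets of variables, which together contain all the variables of $\theta$:
$$A_1=E\cup\{\nu_v : v\in V_0\},\qquad A_2=B\cup D\cup\{g\}.$$
Let $\delta$ be one more than the depth of $\Theta_2$.

On correct models $X$, we may replace $\Theta$ by $0$ and $\omega$ by $g$ in Definition~\ref{Phi}. After this replacement, inspection of the definition gives the following, for $\Gamma=(Y,x)$.
\begin{itemize}
\item[(a)] The restriction of $\Phi_\Gamma$ to the variables in $A_1$ is a scheme over $\{g\}$.
\item[(b)] If $x$ is not the root of $F$, then $\Phi_\Gamma$ is a scheme over $A_1$ with terms of depth $0$.
\item[(c)] If $\vt\notin Y$, then $\Phi_\Gamma$ is a scheme over $A_2$ with terms of depth less than $\delta$.
\end{itemize}
By \eqref{e1}--\eqref{e3}, no minimal point of a correct model belongs to $g$, since it would have both sorts $4$ and $6$. Consequently:
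\begin{itemize}
\item[(d)] A correct model is $\equiv^{\{g\}}$-related to a one-point model if $g$ does not occur in it. Otherwise it is so related to the two-element chain with $g$ at the root only.
\end{itemize}

Put $y\approx_{0,e}z$ if $y\equiv_e^{A_1}z$ and $y\equiv_e^{A_2}z$. Put $y\approx_{r+1,e}z$ if $y\approx_{0,e}z$, each $y'\leq y$ is $\approx_{r,e}$-related to some $z'\leq z$, and conversely. On models that interpret only the variables of $\theta$, the relation $\approx_{r,e}$ implies $\equiv_r$.

\begin{lemma}\label{full}
Let $F$ be $e$-generic and $\Gamma$ full. Let $X,X'$ be correct models such that $g$ occurs in both or in neither. Then $\Phi_\Gamma(X)\approx_{0,e}\Phi_\Gamma(X')$.
\end{lemma}
\begin{proof}
For $A_1$, use (a), (d) and Lemma~\ref{scheme}.

For $A_2$, call a point $(S,\Gamma')$ of $\Phi_F(X)$ or $\Phi_F(X')$ \emph{large} if $S\neq\emptyset$ and $\Gamma'$ is full. The two roots under comparison are large and agree on $g$. We show, by induction on $k\leq e$, that any two large points $z,z'$ that agree on $g$ satisfy $z\equiv_k^{A_2}z'$. Large points belong to all the variables of $B\cup D$, which settles $k=0$.

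Let $k>0$ and $y\leq z$. If $y\in g$, then $y$ is large and $z'\in g$, so $y\equiv^{A_2}_{k-1}z'$ by the induction hypothesis. Suppose $y\notin g$. By Proposition~\ref{correct}, $\dn y$ is a grounded model of $\theta_2$, so $y\equiv_e^{B\cup D}x$ for some $x\in F$. The point $y'=(\emptyset,\{\vt\},x)$ lies below $z'$. As $g$ occurs in neither $\dn y$ nor $\dn y'$, \eqref{copy} gives $y\equiv_e^{A_2}y'$. The other direction is symmetric.
\end{proof}

The next lemma says that each application of the construction gains one round of equivalence.

\begin{lemma}\label{contraction}
Let $F$ be $e$-generic, let $\Gamma\in G_F\cup\{\emptyset\}$, and let $X,X'$ be correct. If $X\approx_{r,e+\delta}X'$, then $\Phi_\Gamma(X)\approx_{r+1,e}\Phi_\Gamma(X')$.
\end{lemma}
\begin{proof}
We first observe that each $\Gamma'\in G_F\cup\{\emptyset\}$ needs only one of the sets $A_1,A_2$. Namely, there is $i\in\{1,2\}$, depending only on $\Gamma'$, such that for all correct $N,N'$,
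$$(*)\qquad N\equiv^{A_i}_{e+\delta-1}N'\quad\mbox{implies}\quad\Phi_{\Gamma'}(N)\approx_{0,e}\Phi_{\Gamma'}(N').$$
If $\Gamma'$ is not full, this follows from (b) or (c) and Lemma~\ref{scheme}. If it is full, it follows from Lemma~\ref{full}, since $g\in A_1\cap A_2$.

We proceed by induction on $r$. By $(*)$, the two roots are $\approx_{0,e}$-related. Let $(S,\Gamma')$ be a point of $\Phi_\Gamma(X)$. If $S=\emptyset$, the same point serves as its match in $\Phi_\Gamma(X')$. Let $S\neq\emptyset$.

If $r=0$, take $i$ for $\Gamma'$ as above. Since $X\equiv^{A_i}_{e+\delta}X'$, there is $S'\in X'$ with $S\equiv^{A_i}_{e+\delta-1}S'$. Then $(S,\Gamma')\approx_{0,e}(S',\Gamma')$ by $(*)$.

If $r>0$, there is $S'\in X'$ with $S\approx_{r-1,e+\delta}S'$. Then $(S,\Gamma')\approx_{r,e}(S',\Gamma')$ by the induction hypothesis. The other direction is symmetric.
\end{proof}

\begin{definition}\label{tower}
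For $n\geq1$, a \emph{tower of height $n$} is a model $\Phi_{F_1}\cdots\Phi_{F_n}(X)$, where $X$ is correct and $F_1,\dots,F_n$ are $n$-generic fillers. Let $\cB_n$ be the class of submodels of towers of height $n$.
\end{definition}

\begin{lemma}\label{isbasis}
The sequence $\cB=(\cB_n)_{n\geq1}$ is a basis, and $\omega$ occurs in some member of each $\cB_n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{correct}, towers are correct, and a tower of height $n+1$ is also a tower of height $n$. If $X$ is correct, its minimal points are outside $g$ and $\Theta$, so in $\Phi_F(X)$ they belong only to $s_0$. The other factors of $\Phi_F(X)$ are single vertices and $F$, each with one minimal point. Hence towers are block models. Finally, by Lemmas~\ref{filler} and~\ref{base} there are towers over $X_0$ of every height, and $\omega$ occurs in them by Proposition~\ref{correct}.
\end{proof}

The following is our counterpart of the key hypothesis of \cite[Theorem~1]{CEGG}.

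\begin{theorem}[Recovery]\label{recovery}
Let $n\geq\max\{d+2,d\delta\}$ and $N\in\cB_n$. Then one of the following holds:
\begin{enumerate}
\item $N\equiv_dM$ for some tame model $M$;
\item there is a composition $\Psi$ of schemes such that $N\equiv_d\Psi(X)$ for every model $X$ in which $\omega$ occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $N_0=N$. We unfold the tower by writing $N_{l-1}=\Phi_{\Gamma_l}(N_l)$, where $N_l$ is correct and $\Gamma_l\in G_{F_l}\cup\{\emptyset\}$. If this cannot be done up to $l=d+2$, then some $N_{l-1}$ is a submodel of $G_{F_l}$. In that case $N$ is tame, by Lemmas~\ref{tame} and~\ref{scheme}. So assume that $N_{d+2}$ is defined.

\medskip\noindent\emph{Case 1: $\Gamma_{d+1}$ is not full.} We claim that, for each $i\in\{1,2\}$, the model $N_{d+1}=\Phi_{\Gamma_{d+2}}(N_{d+2})$ is $\equiv^{A_i}$-related to a tame model. For $i=1$, this follows from (a), (d) and Lemma~\ref{scheme}(2), since chains are tame. For $i=2$, note that the minimal points of $N_{d+1}$ belong to no variable of $A_2$. Adding a least point in no variable therefore preserves $\equiv^{A_2}$, and produces a tame poset by Lemma~\ref{tame}.

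By (b) or (c), the model $N_d$ is obtained from $N_{d+1}$ by a scheme over $A_1$ or over $A_2$. So $N_d$ is tame by Lemma~\ref{scheme}(2). By the same lemma, $N_{d-1},\dots,N_0$ are tame.

\medskip\noindent\emph{Case 2: $\Gamma_{d+1}$ is full.} Let $X'$ be any correct model such that $g$ occurs in $X'$ iff it occurs in $N_{d+1}$. Lemma~\ref{full} gives $N_d\approx_{0,d\delta}\Phi_{\Gamma_{d+1}}(X')$. Applying Lemma~\ref{contraction} $d$ times, we get
$$N\approx_{d,0}\Phi_{\Gamma_1}\cdots\Phi_{\Gamma_{d+1}}(X').$$
Hence these two models are $\equiv_d$-related.

If $g$ does not occur in $N_{d+1}$, take $X'=X_1$. The right-hand side is then tame, and (1) holds. Otherwise fix any filler $F$. Whenever $\omega$ occurs in $X$, Proposition~\ref{correct} allows us to take $X'=\Phi_F(X)$. So (2) holds with $\Psi=\Phi_{\Gamma_1}\cdots\Phi_{\Gamma_{d+1}}\Phi_F$.
\end{proof}

\section{A second solution to Friedman's problem}\label{main}

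It only remains to put the previous results together. The next statement proves the Main Theorem.

\begin{theorem}\label{final}
Let $\cB$ be the basis of Definition~\ref{tower}. Then $L(\cB)$ is a structurally complete intermediate logic with the disjunction property, and $L(\cB)\subsetneq\ML$.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the class of all models in which $\omega$ occurs. It is recovered by the substitution $\tau$ that fixes the variables of $\theta$ and sends the others to $0$. Indeed, for every $K$, the model $\tau K$ is a submodel of $\tau K*X_0$, which belongs to $\mathcal A$. This gives (i), and Lemma~\ref{isbasis} gives (ii).

By Lemma~\ref{closure}, the class $\Psi(\mathcal A)$ is recoverable for every composition $\Psi$ of schemes, and so is $\{M\}$ for every tame $M$. Thus Theorem~\ref{recovery} verifies the hypothesis of Theorem~\ref{criterion}. It follows that $L(\cB)$ is a structurally complete intermediate logic that has the disjunction property and is contained in $\ML$.

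Finally, $\omega^\partial\in\ML$ by Theorem~\ref{descent}, while $\omega^\partial\notin L(\cB)$ by Lemma~\ref{isbasis}.
\end{proof}

Since $\ML$ also has both properties, the uniqueness asserted in Friedman's Problem 41 fails. We also obtain a positive answer to \cite[Problem~3]{Cit}. Recall that a variety is \emph{primitive} if all its subvarieties are structurally complete.

\begin{corollary}
There is a structurally complete variety of Heyting algebras that properly contains the variety of $\ML$. It is not primitive.
\end{corollary}
\begin{proof}
Take the variety of $L(\cB)$. It is not primitive because its subvariety corresponding to $\ML$ is not primitive \cite{Cit}.
\end{proof}

\begin{remark}
The formula $\omega^\partial$ notices an incorrect model $X$ when $X$ is displayed directly. After one application of $\Phi_F$, however, the model is correct whatever $X$ was. From then on, Lemmas~\ref{full} and~\ref{contraction} show that a term of bounded depth, evaluated at the root of a high tower, can tell only whether $\omega$ occurred in $X$. This is why a single countermodel to $\omega^\partial$ suffices to recover all the others that we use.
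\end{remark}

\section{Conclusions}\label{concl}

We have shown that structural completeness and the disjunction property do not single out Medvedev's logic among the intermediate logics. The proof combines a general criterion for both properties with a theorem of $\ML$ that describes itself, and whose countermodels can be recovered from one another.

Several questions remain. Our construction produces one new logic, and we do not know how many structurally complete logics with the disjunction property there are. Theorem~\ref{criterion} applies to any basis, so the difficulty lies in separating the logics given by different self-referential formulas. We also do not know whether there is a least such logic. Lastly, $L(\cB)$ is defined through a limit of finite models with definable valuations, and we have not determined whether it has the finite model property. It would be interesting to know whether adding that property to Friedman's conditions characterizes $\ML$.

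\begin{thebibliography}{99}

\bibitem{AK} R.~N. Almeida and S.~B. Knudstorp. Medvedev logic is undecidable. arXiv:2609.13359, 2026.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{Cit} A.~Citkin. Hereditarily structurally complete superintuitionistic logics and primitive varieties of Heyting algebras. arXiv:2512.05633, 2025.

\bibitem{CEGG} M.~E. Coniglio, F.~Esteva, J.~Gispert and L.~Godo. Maximality in finite-valued {\L}ukasiewicz logics defined by order filters. arXiv:1803.09815, 2018.

\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{Journal of Computer and System Sciences}, 78:731--764, 2012.

\bibitem{Fri} H.~Friedman. One hundred and two problems in mathematical logic. \emph{Journal of Symbolic Logic}, 40:113--129, 1975.

\bibitem{Ghi} S.~Ghilardi. Unification in intuitionistic logic. \emph{Journal of Symbolic Logic}, 64:859--880, 1999.

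\bibitem{Mak} D.~Makinson. A characterization of structural completeness of a structural consequence operation. \emph{Reports on Mathematical Logic}, 6, 1976.

\bibitem{Max} L.~L. Maksimova. On maximal intermediate logics with the disjunction property. \emph{Studia Logica}, 45:69--75, 1986.

\bibitem{MSS} L.~L. Maksimova, D.~P. Skvortsov and V.~B. Shehtman. Impossibility of finite axiomatization of Medvedev's logic of finite problems. \emph{Soviet Mathematics Doklady}, 20:394--398, 1979.

\bibitem{Med} Yu.~T. Medvedev. Interpretation of logical formulas by means of finite problems. \emph{Soviet Mathematics Doklady}, 7:857--860, 1966.

\bibitem{Pru76} T.~Prucnal. Structural completeness of Medvedev's propositional calculus. \emph{Reports on Mathematical Logic}, 6:103--105, 1976.

\bibitem{Pru79} T.~Prucnal. On two problems of Harvey Friedman. \emph{Studia Logica}, 38:247--262, 1979.

\bibitem{Vis} A.~Visser. Uniform interpolation and layered bisimulation. In \emph{G\"odel '96}, Lecture Notes in Logic 6, pages 139--164. Springer, 1996.

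\bibitem{Woj} P.~Wojtylak. On a problem of H.~Friedman and its solution by T.~Prucnal. \emph{Reports on Mathematical Logic}, 38:69--86, 2004.

\end{thebibliography}

\end{document}
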